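\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ind}{neg}
\DeclareMathOperator{\Ran}{Ran}

\title[Incommensurate Bilayers in Momentum Space]{Incommensurate Bilayers in Momentum Space: Sharp Rates and Winding Level Sets}
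\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The momentum space method of Massatt, Carr, Luskin and Ortner approximates the density of states of an incommensurate bilayer by truncated matrices. Existing error bounds require smoothing in energy, and they yield finite matrices only if the monolayer level sets do not wind around the Brillouin torus. We prove convergence of the integrated density of states without smoothing, with the optimal energy margin and, for hopping of finite range, the optimal exponential rate. We then show that winding is not the obstruction it was believed to be. For open Fermi sheets, matrices whose size is independent of the twist angle $\theta$ are exponentially accurate. For curved level sets of any topology and generic interlayer coupling of order $\theta$, finite matrices have error $e^{-c/\sqrt\theta}$, also at van Hove energies.
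\end{abstract}
\maketitle

\section{Introduction}

Two crystals stacked with a relative twist generally have no common period, so their Density of States (DoS) cannot be read off from a Bloch decomposition. The real space method of \cite{MLO} resolves the DoS at an energy scale $\kappa$ using clusters of radius $\kappa^{-1}\log\kappa^{-1}$. Massatt, Carr, Luskin and Ortner \cite{MCLO} proposed to truncate in momentum space instead. Their scheme keeps the Bloch waves whose monolayer energy lies within $\eta/\beta$ of a target energy $\epsilon$, where $\eta$ is the interlayer strength, together with a buffer of width $r$. Their main result \cite[Theorem 3.1]{MCLO} bounds the error for a Gaussian of width $\kappa$ by $\kappa^{-3}e^{-\gamma r}$, with an unspecified $\gamma>0$, if $\beta$, $\kappa$ and the twist are small enough. The matrices are infinite when the thickened level set winds around the Brillouin torus, and \cite{MCLO} concludes that nothing is then gained over real space.

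The method has since been extended to relaxed bilayers \cite{MCL}, continuum models \cite{QWM} and trilayers \cite{BM}. In the form given in \cite[Theorem 2.2]{QWM}, the bilayer estimate holds for $\beta<1/2$, and the momentum truncation error is $\kappa^{-4}e^{-\gamma r}$ plus a Gaussian tail. To our knowledge, the existing bounds all degenerate as $\kappa\to0$, and none gives a $\kappa$-independent rate with finite matrices for winding level sets.

We prove three results.
\begin{enumerate}
\item For every $\beta<1$, the scheme of \cite{MCLO} reproduces the unsmoothed integrated DoS up to an energy shift $Ce^{-2\gamma r}$, with explicit $C$ and $\gamma$ (Theorem \ref{thm:A}). The twist need not be small. For hopping of range $\ell$, every $\gamma<\ell^{-1}\log(1/\beta)$ is allowed. This rate and the condition $\beta<1$ are both sharp (Proposition \ref{prop:sharp}).
\item Suppose the level set consists of winding curves that are graphs over one axis, and the coupling is weak but independent of the twist $\theta$. Then a circular cut-off of radius $r\le c/\theta$ has error $Ce^{-cr}$ on Lipschitz test functions (Theorem \ref{thm:B}).
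\item Suppose the level sets are curved, with any topology, and the coupling is generic and of order $\theta$, as in the scaling used for magic angle graphene \cite{WKML}. Then a circular cut-off of radius $\rho/\theta$, for any fixed $\rho>0$, has error $e^{-c/\sqrt\theta}$ on Lipschitz test functions (Theorem \ref{thm:C}).
\end{enumerate}
The last two results show that the homotopy of the level sets does not decide whether the method is efficient. The same conclusion for all bilayers, with no hypothesis, is false (Proposition \ref{prop:flat}).

Several of our tools are classical. Schur complements and exponential weights \cite{CT} already appear in \cite{MCLO}. We combine them with Haynsworth's inertia formula \cite{Hay}, applied with a trace per unit volume as in \cite{CCL}. The proof of Theorem \ref{thm:B} adapts the complex deformation of the Brillouin zone used for periodic crystals in \cite{DGLLR,LL}, and uses a positivity argument of Mourre type \cite{Mou}. The proof of Theorem \ref{thm:C} is related in spirit to the separation of resonant lattice points in \cite{Bou} and to the use of rational frequencies in \cite{Loc}.

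{\it Outline: } Section \ref{sec:bilayer} recalls the model and Section \ref{sec:conv} states the convergence theorems. Section \ref{sec:examples} contains examples and counterexamples, and Section \ref{sec:concl} lists what remains open. The proofs are collected in Section \ref{sec:proofs}.

\section{Incommensurate Bilayer}\label{sec:bilayer}

\subsection{Momentum Space Formulation}
Sheet $j\in\{1,2\}$ has reciprocal lattice $B_j\Z^2$, a bounded unit cell $\Gamma_j^*$ of this lattice, and a finite set of orbitals $\A_j$. The set of \emph{sites} is $\Omega^*=\{1,2\}\times\Z^2$. The site $(j,n)$ carries the space $\CC^{\A_j}$, and we write $o_j=(j,0)$. Given $q\in\RR^2$, each site has a position and a reduced momentum,
\begin{equation*}
p(1,n)=q+B_2n,\qquad p(2,n)=B_1n,\qquad k(j,n)=B_j^{-1}\bigl(q+(B_2-B_1)n\bigr).
\end{equation*}
In both sheets $k(x)=B_2^{-1}q+(B_1^{-1}-B_2^{-1})p(x)$. With $d(x,y)=|p(x)-p(y)|$, this gives
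\begin{equation}\label{e:lip}
|k(x)-k(y)|\le\vartheta\,d(x,y),\qquad \vartheta:=\|B_1^{-1}-B_2^{-1}\|.
\end{equation}
The Hamiltonian is $H(q)=D(q)+V(q)$. The intralayer part $D$ is diagonal in the sites, with blocks $D_x=h_j(k(x))$ in sheet $j$. The interlayer part is
\begin{equation*}
V_{xy}=V_{yx}^*=t\bigl(p(x)-p(y)\bigr)\qquad\text{for $x$ in sheet 1 and $y$ in sheet 2.}
\end{equation*}
This is the operator $\widehat H(q)$ of \cite{MCLO}, with $(1,n)$ and $(2,n)$ standing for the reciprocal vectors $B_2n$ and $-B_1n$. The matrix $h_j(k)$ is the monolayer Bloch Hamiltonian at $B_jk$, and $t$ is a multiple of the Fourier transform of the interlayer hopping function.

\begin{assumption}\label{as:basic}
The functions $h_j$ are bounded, Borel, Hermitian and $\Z^2$-periodic. The function $t$ is Borel, and $\|t(\xi)\|\le Ce^{-a|\xi|}$ for some $a>0$.
\end{assumption}

For a family of operators $A(q)$ we put
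\begin{equation*}
\tau(A)=\nu^*\sum_{j=1}^2\int_{\Gamma_j^*}\tr A(q)_{o_jo_j}\,dq,\qquad
\nu^*=\bigl(|\A_1||\Gamma_1^*|+|\A_2||\Gamma_2^*|\bigr)^{-1}.
\end{equation*}
For the incommensurate tight-binding models of \cite{MCLO}, the DoS is the probability measure $\D(g)=\tau(g(H))$, by \cite[Theorem 2.1]{MCLO}. We take this formula as the definition in general. The integrated DoS is $N(E)=\D((-\infty,E))$.

\subsection{Interlayer Strength}
Let $\eta=\sup_q\|V(q)\|$. For $0\le\gamma<a$ define
\begin{equation*}
\eta(\gamma)=\sup_{q,f}\|e^{\gamma f}Ve^{-\gamma f}\|,\qquad
\bar\eta(\gamma)=\sup_{q,x}\sum_y\|V_{xy}\|e^{\gamma d(x,y)},
\end{equation*}
where $f$ runs over bounded real functions on $\Omega^*$ that are 1-Lipschitz for $d$.

\begin{lemma}\label{lem:eta}
If $0<\gamma<\gamma'<a$, then $\eta\le\eta(\gamma)\le\eta^{1-\gamma/\gamma'}\bar\eta(\gamma')^{\gamma/\gamma'}$. If $t(\xi)=0$ for $|\xi|>\ell$, then $\eta(\gamma)\le\eta e^{\gamma\ell}$.
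\end{lemma}
\begin{proof}
The lower bound comes from $f=0$. The norm of $e^{\zeta f}Ve^{-\zeta f}$ depends only on $\operatorname{Re}\zeta$, and at $\zeta=\gamma'$ it is at most $\bar\eta(\gamma')$ by Schur's test. The three lines theorem gives the upper bound. For range $\ell$, use $\bar\eta(\gamma')\le\bar\eta(0)e^{\gamma'\ell}$ and let $\gamma'\to\infty$.
\end{proof}

\section{Momentum Space Convergence}\label{sec:conv}

\subsection{Motivation}
Write $H_\Lambda$ for the restriction of $H$ to a set of sites $\Lambda$. The simplest approximation uses the circular region
\begin{equation*}
\Omega_r^*=\{(1,n):|B_2n|\le r\}\cup\{(2,n):|B_1n|\le r\}
\end{equation*}
and the probability measure
\begin{equation*}
\D_r^\circ(g)=\nu^*\sum_{j=1}^2\int_{\Gamma_j^*}\tr\bigl[g(H_{\Omega_r^*}(q))\bigr]_{o_jo_j}\,dq .
\end{equation*}
For the Gaussian $\phi_{\epsilon\kappa}(E)=(2\pi\kappa^2)^{-1/2}e^{-(E-\epsilon)^2/2\kappa^2}$, the general error bound is $\kappa^{-7}e^{-\gamma\kappa r}$ \cite[Section 3.1]{MCLO}. The aim is to remove $\kappa$ from the exponent. The mechanism used in \cite{MCLO} is that states decay through sites whose monolayer energy is far from $\epsilon$. We first find the optimal form of this mechanism, and then describe two others that work on winding level sets.

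We mostly state errors for Lipschitz test functions. Suppose two positive measures of mass at most one differ by at most $\delta\Lip(g)$ on all $g$ vanishing outside $[\epsilon-w,\epsilon+w]$. Taking $g=(\phi_{\epsilon\kappa}-\phi_{\epsilon\kappa}(\epsilon+w))_+$ shows that on $\phi_{\epsilon\kappa}$ they differ by at most
\begin{equation}\label{e:gauss}
\tfrac14\kappa^{-2}\delta+\kappa^{-1}e^{-w^2/2\kappa^2}\qquad\text{for all }\kappa>0 .
\end{equation}

\subsection{Energy Dependent Regions}
We restate the scheme of \cite[Section 3.2]{MCLO} in reduced momenta. Fix $\epsilon\in\RR$, $\beta>0$, and a number $\mu$ no smaller than the lengths of the columns of $B_1$ and $B_2$. Let
\begin{equation*}
O=\bigl\{k:\dist(\epsilon,\spec h_j(k))<\eta/\beta\text{ for some }j\bigr\},\qquad
O_r=\{k:\dist(k,O)\le r\vartheta\}.
\end{equation*}
A site $x$ is \emph{retained} if $k(x)\in O_r$. Two retained sites are linked if $d(x,y)\le\mu$, and the connected components are called \emph{clusters}. They are finite if $B_1-B_2$ is invertible and the components of $O_{r+\mu}\subset\RR^2$ are bounded. Let $\Lambda_j(q)$ be the cluster of $o_j$, and set
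\begin{equation*}
\D_r(g)=\nu^*\sum_{j=1}^2\int_{\Gamma_j^*}\tr\bigl[g(H_{\Lambda_j(q)}(q))\bigr]_{o_jo_j}\,dq,
\end{equation*}
where the integrand is zero if $o_j$ is not retained. Let $\Pi$ be the projection onto the discarded sites. The approximate integrated DoS is
\begin{equation*}
N_r(E)=\D_r((-\infty,E))+\tau\bigl(\Pi\,1_{(-\infty,\epsilon)}(D)\bigr).
\end{equation*}
The last term is a constant that involves only the monolayer bands.

\begin{thm}\label{thm:A}
Let Assumption \ref{as:basic} hold, with $\eta>0$, and let $0<\beta<1$. Choose $\gamma\in(0,a)$ and $w>0$ with $\eta(\gamma)+w<\eta/\beta$, as Lemma \ref{lem:eta} permits. Put
\begin{equation*}
b=\frac{\eta(\gamma)}{\eta/\beta-w},\qquad
\delta_r=\frac{\bar\eta(\gamma)}{1-b^2}\,e^{-2\gamma(r-2\mu)} .
\end{equation*}
Then for all $r\ge0$ and $|E-\epsilon|\le w-\delta_r$,
\begin{equation*}
N(E-\delta_r)\le N_r(E)\le N(E+\delta_r),
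\end{equation*}
and the same holds with $N$ and $N_r$ exchanged.
\end{thm}
\begin{proof}
See Section \ref{pf:A}.
\end{proof}

\begin{corollary}\label{cor:A}
Suppose also that $\delta_r\le w/2$, and let $J=(\epsilon-w/2,\epsilon+w/2)$. A point of $J$ in the support of one of $\D,\D_r$ lies within $\delta_r$ of the support of the other. If $g$ vanishes outside $J$, then $|\D(g)-\D_r(g)|\le2\delta_r\Lip(g)$. For every $\kappa>0$,
\begin{equation}\label{e:cor}
|\D(\phi_{\epsilon\kappa})-\D_r(\phi_{\epsilon\kappa})|\le\kappa^{-2}\delta_r+\kappa^{-1}e^{-w^2/8\kappa^2}.
\end{equation}
\end{corollary}
\begin{proof}
The first claim follows by applying Theorem \ref{thm:A} on both sides of the point. For the second, integrate by parts and use
\begin{equation*}
\int_J|N-N_r|\,dE\le\int_\RR\bigl(N(E+\delta_r)-N(E-\delta_r)\bigr)dE=2\delta_r .
\end{equation*}
The third then follows from \eqref{e:gauss}.
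\end{proof}

\begin{remark}
The last term of \eqref{e:cor} is also present in \cite{MCL,QWM}. It is not displayed in \cite{MCLO}, whose proof effectively takes $r\lesssim\kappa^{-2}$, so that it is exponentially small in $r$. It cannot be dropped: if $O$ is empty, then $\D_r=0$ for every $r$.
\end{remark}

\subsection{Winding Level Sets}
We now consider two slightly twisted or strained copies of one material.

\begin{assumption}\label{as:twist}
We have $h_1=h_2=h$, with $h$ smooth. As $\theta\to0$, $B_j=I+\theta L_j+O(\theta^2)$, and $M=L_2-L_1$ is invertible. The cells $\Gamma_j^*$ stay in a fixed compact set.
\end{assumption}

The normalization $B_j\to I$ is a linear change of variables. It is harmless, because we only use that $\Omega_r^*$ is independent of $q$ and lies between two discs of radius comparable to $r$. Note that $\vartheta$ is comparable to $\theta$. Let $\Sigma_\epsilon=\{k:\epsilon\in\spec h(k)\}$. Near a point where $\epsilon$ is a simple eigenvalue, we write $\E(k)$ for the corresponding band and $u(k)$ for a smooth unit eigenvector.

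Our first case is that of open Fermi sheets. Suppose that
\begin{equation}\label{e:open}
\text{at every $k\in\Sigma_\epsilon$, the eigenvalue $\epsilon$ is simple and $\partial_2\E(k)\ne0$.}
\end{equation}
Then every component of $\Sigma_\epsilon$ is a graph over the $k_1$-axis, so it winds around the torus. We use cells that do not cut these graphs,
\begin{equation*}
\Gamma_j^*=B_j\{k:0\le k_1<1,\ f_0(k_1)\le k_2<f_0(k_1)+1\},
\end{equation*}
where $f_0$ is any bounded Borel function whose graph has positive distance from $\Sigma_\epsilon$.

\begin{thm}\label{thm:B}
Let Assumption \ref{as:twist} and \eqref{e:open} hold. Suppose $h$ and $t$ are holomorphic for $|\operatorname{Im}\xi|<a$, with $\|t(\xi)\|\le\lambda e^{-a|\operatorname{Re}\xi|}$ there. There are $\lambda_0,\theta_0,w,c,C>0$, independent of $\theta$ and $t$, such that for $\lambda\le\lambda_0$, $\theta\le\theta_0$ and $1\le r\le c/\theta$,
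\begin{equation*}
|\D(g)-\D_r^\circ(g)|\le C\Lip(g)\,e^{-cr}
\end{equation*}
for all Lipschitz $g$ vanishing outside $[\epsilon-w,\epsilon+w]$.
\end{thm}
\begin{proof}
See Section \ref{pf:B}.
\end{proof}

For general level sets we need some curvature. Call $k\in\Sigma_\epsilon$ \emph{curved} if $\epsilon$ is a simple eigenvalue of $h(k)$, $\nabla\E(k)\ne0$, and $\Sigma_\epsilon$ has nonzero curvature at $k$. Let $X$ be the Banach space of continuous matrix functions with $e^{a|\xi|}t(\xi)\to0$ at infinity, normed by $\sup_\xi e^{a|\xi|}\|t(\xi)\|$.

\begin{thm}\label{thm:C}
Let Assumption \ref{as:twist} hold and let $\rho>0$. Let $J$ be a compact interval such that, for each $\epsilon\in J$, all but finitely many points of $\Sigma_\epsilon/\Z^2$ are curved. There is an open dense set $\mathcal T\subset X$, containing $0$, with the following property. If $t=\theta t_\theta$ and $t_\theta\to t_0\in\mathcal T$ in $X$, then there are $c,\theta_0>0$ such that for $\theta\le\theta_0$ and $r\ge\rho/\theta$,
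\begin{equation*}
|\D(g)-\D_r^\circ(g)|\le\Lip(g)\,e^{-c/\sqrt\theta}
\end{equation*}
for all Lipschitz $g$ vanishing outside $J$. The same bound holds for the two integrands at each $q\in\Gamma_j^*$.
\end{thm}
\begin{proof}
See Section \ref{pf:C}.
\end{proof}

\begin{remark}
Theorem \ref{thm:C} allows Dirac points, saddle points and any homotopy type, and $J$ may contain the whole spectrum. No smallness of $\eta/\theta$ is required. The set $\mathcal T$ is defined by an explicit spectral gap condition (Lemma \ref{lem:stark}). Being open and dense, it meets any dense subspace of $X$, such as the analytic hopping functions, in a dense subset.
\end{remark}

\begin{remark}
By \eqref{e:gauss}, Theorem \ref{thm:B} gives resolution $\kappa\ge e^{-c'/\theta}$ with matrices of dimension $O(\log^2\kappa^{-1})$. Theorem \ref{thm:C} gives resolution $e^{-c'/\sqrt\theta}$ with dimension $O(\theta^{-2})$. The real space method uses dimension of order $\kappa^{-2}\log^2\kappa^{-1}$. We do not discuss quadrature in $q$.
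\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Band Structures}
The band $h(k)=\frac12\cos2\pi k_1+\cos2\pi k_2$ satisfies \eqref{e:open} for $|\epsilon|<\frac12$.

For graphene with first and third neighbor hopping, the bands are $\pm|f|$, where $\alpha=2\pi k$ and
\begin{equation*}
f=1+e^{i\alpha_1}+e^{i\alpha_2}+t_3\bigl(e^{i(\alpha_1+\alpha_2)}+e^{i(\alpha_1-\alpha_2)}+e^{i(\alpha_2-\alpha_1)}\bigr).
\end{equation*}
For small real $t_3\neq0$, the hypothesis of Theorem \ref{thm:C} holds at every energy. Indeed, $|f|^2$ is a Morse function for $t_3=0$, hence for small $t_3$, so it has finitely many critical points. The points of a level set that are not curved form a compact real analytic set in the torus. If this set were infinite, it would contain a straight segment, and $|f|$ would be constant on a line. But on any line $f$ is an exponential sum whose highest and lowest frequencies are distinct, with coefficients of modulus $|t_3|$ or at least $1-2|t_3|$. So $|f|$ is not constant there. In particular the theorem covers the van Hove energies $\pm(1-3t_3)$, whose level sets wind in both directions.

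\subsection{Lower Bounds}
The first example is a Su--Schrieffer--Heeger chain \cite{SSH} placed in momentum space. Its data are piecewise constant.

\begin{prop}\label{prop:sharp}
Let $\eta,\beta>0$, $m\in\mathbb N$, $\epsilon=0$ and $r=(2m+1)/4$. There is a bilayer satisfying Assumption \ref{as:basic}, with interlayer strength $\eta$ and range $\ell$ arbitrarily close to $1/2$, such that $\D_r$ has an atom at $0$ while $\D$ vanishes on $(-\delta_*,\delta_*)$. Here
\begin{equation*}
\delta_*=\min\Bigl\{\frac\eta\beta,\ \frac{\eta}{s_m+s_m^2/\beta}\Bigr\},\qquad s_m=\sum_{i=0}^m\beta^{-i}.
\end{equation*}
\end{prop}

For $\beta<1$ we have $\delta_*\ge\frac12\eta(1-\beta)^2\beta^{4r}$, and $4r$ is arbitrarily close to $2r/\ell$. Theorem \ref{thm:A} and Lemma \ref{lem:eta} give $\delta_r\le Ce^{-2\gamma r}$ for every $\gamma<\ell^{-1}\log(1/\beta)$, so the rate is optimal under Assumption \ref{as:basic}. For $\beta=1$ we have $\delta_*\ge c\eta r^{-2}$. For $\beta>1$, $\delta_*$ stays bounded below as $r\to\infty$. Thus the condition $\beta<1$ is necessary.

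The second example shows that Theorem \ref{thm:C} fails if both of its hypotheses, on $h$ and on $t_0$, are removed.

\begin{prop}\label{prop:flat}
In Assumption \ref{as:twist}, take one orbital per sheet, $h=0$ and $\det B_j=1$. Let $t$ be the convolution $\theta\,1_{B_1[0,1)^2}*1_{B_2[0,1)^2}*\pi^{-1}e^{-|\cdot|^2}$, so that $t/\theta$ converges in $X$. There are $c,r_0>0$ such that, for small $\theta$ and all $r\ge r_0$, some $g$ with $\Lip(g)\le1$, supported in $[-2\theta,2\theta]$, satisfies $\D(g)-\D_r^\circ(g)\ge c\,\theta r^{-12}$.
\end{prop}

\section{Conclusions}\label{sec:concl}

The energy dependent scheme converges without smoothing for $\beta<1$, and the rate we obtain is optimal for hopping of finite range. Finite matrices are also exponentially accurate at large classes of energies with winding level sets.

We have not proved that the exponent $\theta^{-1/2}$ in Theorem \ref{thm:C} is optimal, nor that genericity of $t_0$ is needed. The frequency pumping described in \cite{MRH} suggests that it is. The regime $\theta\ll\eta$ remains open for winding level sets that violate \eqref{e:open}. Finally, as in earlier work, our bounds with finite matrices do not tend to zero at a fixed twist. They stop at an accuracy that is exponentially small in $1/\theta$ or $1/\sqrt\theta$.

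\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:A}}\label{pf:A}
For $m=(m_1,m_2)\in\Z^2\times\Z^2$, let $(j,n)+m=(j,n+m_j)$. Call a uniformly bounded measurable family $A(q)$ \emph{covariant} if
\begin{equation*}
A(q)_{x+m,\,y+m}=A(q+B_2m_1-B_1m_2)_{xy}\qquad\text{for all }q,m,x,y.
\end{equation*}
The distance $d$ and the momenta $k$ modulo $\Z^2$ transform in the same way. Hence $D$, $V$ and the cluster decomposition are covariant. Covariance is preserved by algebraic operations, Borel functional calculus and polar decomposition. For self-adjoint covariant $A$, let $\ind(A)=\tau(1_{(-\infty,0)}(A))$.

\begin{lemma}\label{lem:inertia}
Let $A,A',T$ be covariant, with $A$ and $A'$ self-adjoint.
\begin{enumerate}
\item[(a)] $\tau(T^*T)=\tau(TT^*)$.
\item[(b)] If $T^*A'T\le A$, then $\ind(A)\le\ind(A')$.
\item[(c)] $\ind$ is constant along norm continuous paths of uniformly invertible self-adjoint covariant families.
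\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both sides are sums of integrals of squared Hilbert--Schmidt norms of blocks of $T$. Within sheet $j$, the block $T(q)_{(j,n),o_j}$ is $B_j\Z^2$-periodic in $q$ and is a translate of $T(q)_{o_j,(j,-n)}$, so these terms match. Between the sheets,
\begin{equation*}
\int_{\Gamma_1^*}\sum_n\|T_{(2,n),o_1}\|_{\rm HS}^2\,dq=\int_{\RR^2}\|T_{o_2o_1}\|_{\rm HS}^2\,dq=\int_{\Gamma_2^*}\sum_n\|T_{o_2,(1,n)}\|_{\rm HS}^2\,dq,
\end{equation*}
and likewise with the sheets exchanged.

(b) Let $P,P'$ be the negative spectral projections of $A,A'$. If $v\in\Ran P$ and $P'Tv=0$, then $\langle v,Av\rangle\ge\langle Tv,A'Tv\rangle\ge0$, so $v=0$. Hence the partial isometry $U$ in the polar decomposition of $P'TP$ satisfies $U^*U=P$ and $UU^*\le P'$. Now apply (a).

(c) If $|A|\ge2c$ and $\|A-A'\|\le c$, then $A-c\le A'\le A+c$ and $\ind(A\pm c)=\ind(A)$. Apply (b).
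\end{proof}

Let $\wt V$ be obtained from $V$ by keeping only the entries whose two sites lie in one cluster, and let $\wt H=D+\wt V$. Taking a block diagonal part does not increase the norm and commutes with diagonal weights. Therefore $\|e^{\gamma f}\wt Ve^{-\gamma f}\|\le\eta(\gamma)$ for the functions $f$ in the definition of $\eta(\gamma)$. On discarded sites $\wt H=D$, which has no spectrum within $w$ of $\epsilon$. So for $|E-\epsilon|\le w$,
\begin{equation*}
N(E)=\ind(H-E),\qquad N_r(E)=\ind(\wt H-E).
\end{equation*}
Let $S$ be the set of sites with $\dist(\epsilon,\spec D_x)<\eta/\beta$. Let $P$ be the projection onto $S$, and $Q=1-P$.

\emph{Step 1: deleted entries are far from $S$.} We claim that
\begin{equation}\label{e:far}
d(x,S)+d(x,y)+d(y,S)\ge2(r-2\mu)\qquad\text{whenever }V_{xy}\ne\wt V_{xy}.
\end{equation}
Otherwise there is a polygonal path from $S$ through $x$ and $y$ to $S$, all of whose points lie within $r-2\mu$ of $S$. The closed cells of the lattice $q+B_2\Z^2$ have edges of length at most $\mu$ and diameter at most $2\mu$. By \eqref{e:lip}, $x$, $y$ and all vertices of cells meeting the path are retained. These vertices are connected by links, and each of $x,y$ lies within $\mu$ of one of them. So $x$ and $y$ are in one cluster, a contradiction.

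\emph{Step 2: inertia.} Let $|E-\epsilon|\le w$. On $\Ran Q$ we have $\|(D-E)^{-1}\|\le(\eta/\beta-w)^{-1}$. Hence $Q(D+sV-E)Q$ is uniformly invertible on $\Ran Q$ for $0\le s\le1$. Define
\begin{equation*}
\Psi=P-\bigl(Q(H-E)Q\bigr)^{-1}QVP,\qquad F(E)=P(H-E)\Psi .
\end{equation*}
Then $P\Psi=P$ and $(H-E)\Psi=F(E)$. The family $T=\Psi+Q$ is invertible, and
\begin{equation*}
T^*(H-E)T=F(E)\oplus Q(H-E)Q .
\end{equation*}
By Lemma \ref{lem:inertia}(b,c),
\begin{equation}\label{e:inertia}
N(E)=\ind F(E)+\ind\bigl(Q(D-\epsilon)Q\bigr).
\end{equation}
Define $\wt\Psi$ and $\wt F$ in the same way from $\wt H$. Then $N_r$ satisfies \eqref{e:inertia} with $\wt F$ and the same last term. Differentiation gives $\partial_EF=-\Psi^*\Psi\le-P$, and likewise for $\wt F$.

\emph{Step 3: comparison.} We have $Q\Psi=-(D-E)^{-1}QV\Psi$. With $f=\min\{d(\cdot,S),L\}$, this gives
\begin{equation*}
\|e^{\gamma f}\Psi v\|^2\le\|v\|^2+b^2\|e^{\gamma f}\Psi v\|^2 .
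\end{equation*}
Letting $L\to\infty$ yields $\|e^{\gamma d(\cdot,S)}\Psi\|\le(1-b^2)^{-1/2}$, and the same holds for $\wt\Psi$. Since $\wt\Psi^*(H-E)\Psi=F$ and $\wt\Psi^*(\wt H-E)\Psi=\wt F$, we have
\begin{equation*}
F-\wt F=\wt\Psi^*(V-\wt V)\Psi .
\end{equation*}
By \eqref{e:far} and Schur's test,
\begin{equation*}
\|e^{-\gamma d(\cdot,S)}(V-\wt V)e^{-\gamma d(\cdot,S)}\|\le\bar\eta(\gamma)e^{-2\gamma(r-2\mu)}.
\end{equation*}
Thus $\|F(E)-\wt F(E)\|\le\delta_r$. For $|E-\epsilon|\le w-\delta_r$, it follows that
\begin{equation*}
F(E+\delta_r)\le F(E)-\delta_rP\le\wt F(E)\le F(E)+\delta_rP\le F(E-\delta_r).
\end{equation*}
Lemma \ref{lem:inertia}(b) and \eqref{e:inertia} give the stated inequalities. The argument is symmetric in $F$ and $\wt F$. \qed

\subsection{Proof of Theorem \ref{thm:B}}\label{pf:B}
Let $\Sigma^\pm$ be the part of $\Sigma_\epsilon$ where $\pm\partial_2\E>0$, and choose $\delta_0>0$ with $\dist(\Sigma^+,\Sigma^-)>4\delta_0$. On the kernel of $h(k)-\epsilon$, the quadratic form $\partial_2h(k)$ equals $\partial_2\E(k)$. By compactness there are $c_0\in(0,1]$ and $C_0$ with
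\begin{equation}\label{e:mourre}
\pm\partial_2h(k)\ge4c_0-C_0(h(k)-\epsilon)^2\qquad\text{if }\dist(k,\Sigma^\pm)\le2\delta_0 .
\end{equation}
Choose $\delta\le\delta_0/10$ so small that the segments $\{k_*+\zeta\ev_2:|\zeta|<\delta\}$, $k_*\in\Sigma_\epsilon$, are disjoint and miss the graph of $f_0$. Their union $\mathcal S$ is an open periodic neighborhood of $\Sigma_\epsilon$. Hence $\dist(\epsilon,\spec h(k))\ge4\Delta$ for $k\notin\mathcal S$, with some $\Delta>0$. Below, $s_0,w,\lambda_0,\theta_0$ and $\theta r$ are taken small in terms of these constants.

Fix $j$ and $z=E+iy$ with $|E-\epsilon|\le2w$ and $0<y\le w$. Write $G_\Lambda=\tr[(H_\Lambda-z)^{-1}]_{o_jo_j}$. Let $G$ and $G_r$ correspond to $\Lambda=\Omega^*$ and $\Lambda=\Omega_r^*$. We will prove that
\begin{equation}\label{e:green}
\Bigl|\int_{\Gamma_j^*}(G-G_r)\,dq\Bigr|\le Cy^{-2}e^{-cr}.
\end{equation}

\emph{Step 1: a Combes--Thomas estimate.} Suppose $\Lambda\supset\Omega_r^*$ and $\|(H_{\Omega_r^*}-z)^{-1}\|\le C_1$, where $q$ may have a small imaginary part. Let $f=d(\cdot,o_j)$. Schur's test gives $\|e^{\gamma f}Ve^{-\gamma f}-V\|\le C\gamma$ for $\gamma\le a/2$. So for small $\gamma$, depending on $C_1$, and a unit vector $v_0$ at $o_j$, the vector $v=(H_{\Omega_r^*}-z)^{-1}v_0$ satisfies $\|e^{\gamma f}v\|\le2C_1$. Then $(H_\Lambda-z)v-v_0=1_{\Lambda\setminus\Omega_r^*}Vv$ has norm at most $Ce^{-cr}$. Therefore
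\begin{equation}\label{e:ct}
|G_\Lambda-G_r|\le C\,\|(H_\Lambda-z)^{-1}\|\,e^{-cr}.
\end{equation}
All sites of $\Omega_r^*$ have momentum within $C\theta r$ of $k(o_j)=B_j^{-1}q$. If $B_j^{-1}q$ is within $s_0$ of a real point outside $\mathcal S$, we may therefore take $C_1=1/\Delta$. This proves the part of \eqref{e:green} where $B_j^{-1}q\notin\mathcal S$.

It remains to integrate over one segment $q=B_j(k_*+\zeta\ev_2)$, $|\zeta|\le\delta$, since each vertical line in the cell contains a bounded number of whole segments. Assume $k_*\in\Sigma^+$. The case of $\Sigma^-$ is the same with the sign of $\operatorname{Im}\zeta$ reversed. Let $\Lambda$ be the set of sites whose momentum at $\zeta=0$ is within $\delta_0$ of $\Sigma^+$. It is independent of $\zeta$ and contains $\Omega_r^*$.

\emph{Step 2: removal of the other sheets of $\Sigma_\epsilon$.} Let $\zeta$ be real, so that all momenta have moved by at most $2\delta$. Let $S=\{o_j\}\cup\{x\in\Lambda:k(x)\in\mathcal S\}$. Sites of $S$ have momentum within $\delta$ of $\Sigma^+$, while sites outside $\Lambda$ have momentum at least $\delta_0-2\delta$ from $\Sigma^+$. By \eqref{e:lip}, $d(S,\Omega^*\setminus\Lambda)\ge c/\theta$.

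The vector $v=(H_\Lambda-z)^{-1}v_0$ satisfies $v=-(D-z)^{-1}Vv$ on $\Lambda\setminus S$, where $\|(D-z)^{-1}\|\le1/\Delta$. Also $\eta(a/2)\le C\lambda_0\le\Delta/2$. With $f=\min\{d(\cdot,S),1/\theta\}$, we get $\|e^{af/2}v\|\le2\|v\|\le2/y$. As in Step 1, it follows that
\begin{equation}\label{e:strip}
|G-G_\Lambda|\le Cy^{-2}e^{-c/\theta}.
\end{equation}

\emph{Step 3: complex deformation.} The family $H(\zeta)$ extends holomorphically to the rectangle $\zeta=\zeta_1-is$, $|\zeta_1|\le\delta$, $0\le s\le s_0$. We claim that for every $\Lambda'\subset\Lambda$,
\begin{equation}\label{e:inv}
\|(H_{\Lambda'}(\zeta)-z)^{-1}\|\le(y+c_0s)^{-1}.
\end{equation}
Let $v$ be a unit vector with $\|(H_{\Lambda'}(\zeta)-z)v\|\le y+s$. Then $\|(D(\zeta_1)-\epsilon)v\|\le C(w+s_0+\lambda_0)$. We have $\partial_\zeta D_x=\partial_2h(k(x))+O(\theta)$ and $\|\partial_\zeta V\|\le C\lambda_0$. So \eqref{e:mourre} gives $\langle v,\partial_\zeta H(\zeta_1)v\rangle\ge2c_0$. By Taylor's formula,
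\begin{equation*}
-\operatorname{Im}\langle v,(H_{\Lambda'}(\zeta)-z)v\rangle\ge y+2c_0s-Cs^2\ge y+c_0s .
\end{equation*}
Thus $\|(H_{\Lambda'}(\zeta)-z)v\|\ge y+c_0s$ for every unit vector $v$. The same argument applies to the adjoint, which proves \eqref{e:inv}.

Consequently $G_\Lambda-G_r$ is holomorphic in the rectangle. Its integral over $[-\delta,\delta]$ equals its integral over the other three sides. On the vertical sides, \eqref{e:ct} applies with $C_1=1/\Delta$, because $k_*\pm\delta\ev_2\notin\mathcal S$. On the bottom side it applies with $C_1=(c_0s_0)^{-1}$, by \eqref{e:inv}. The integral is therefore at most $Cy^{-1}e^{-cr}$. Together with \eqref{e:strip} and $r\le c/\theta$, this proves \eqref{e:green}.

\emph{Step 4: test functions.} Let $|E_0-\epsilon|\le w$ and $\kappa\le w$. Represent $\phi_{E_0\kappa}$ by Cauchy's formula on the lines $\operatorname{Im}z=\pm\kappa$, where $|\phi_{E_0\kappa}(z)|=e^{1/2}\phi_{E_0\kappa}(\operatorname{Re}z)$. Use \eqref{e:green} and its complex conjugate for $|\operatorname{Re}z-E_0|\le w$, and the resolvent bound $1/\kappa$ elsewhere. This gives
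\begin{equation*}
|(\D-\D_r^\circ)(\phi_{E_0\kappa})|\le C\kappa^{-2}e^{-cr}+C\kappa^{-1}e^{-w^2/2\kappa^2}.
\end{equation*}
The function $\int g(E_0)\phi_{E_0\kappa}\,dE_0$ differs from $g$ by at most $\kappa\Lip(g)$, and $\|g\|_{L^1}\le C\Lip(g)$. Taking $\kappa=we^{-cr/3}$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:C}}\label{pf:C}
We surround $o_j$ by a closed barrier, of width $c/\sqrt\theta$ in the distance $d$, on which $H-E$ is bounded below by $c\theta$. The barrier crosses $\Sigma_E$ near points where the tangent is parallel to a moir\'e reciprocal vector. Near such a point $H$ is close to a Wannier--Stark operator, and the curvature lets us place the crossing in a gap of that operator.

Let $z$ be a curved point such that $\omega=M^T\nabla\E(z)$ is a multiple of an integer vector. Then $\omega\cdot\Z^2=\omega_0\Z$ for some $\omega_0>0$. On $\ell^2(\Z^2;\CC^2)$ define
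\begin{equation*}
K_z=\omega\cdot n+\begin{pmatrix}d_1&T\\T^*&d_2\end{pmatrix},\qquad d_j=-\nabla\E(z)\cdot L_jz,
\end{equation*}
where $T$ is convolution with $T_l=u(z)^*t_0(z+l)u(z)$, $l\in\Z^2$. Translations in $n$ show that $\spec K_z$ is $\omega_0$-periodic.

\begin{lemma}\label{lem:stark}
Let $z(E)$, with $E$ in a compact interval $J'$, be a smooth path of curved points. Suppose it lies in a disc of radius $1/4$, and that $\omega$ has a constant rational direction along it. Then the set of $t_0\in X$ such that $\spec K_{z(E)}\ne\RR$ for all $E\in J'$ is open and dense, and contains $0$. For each such $t_0$, the operators $K_{z(E)}$ have gaps whose length is bounded below.
\end{lemma}
\begin{proof}
After a unimodular change of the variable $n$, we have $\omega\cdot n=\omega_0n_2$. Then $K_{z(E)}/\omega_0-n_2$ is bounded and norm continuous in $(E,t_0)$. Compactness of $J'$ gives openness and the uniform gap. If $\|T\|<\omega_0/4$ there is a gap, because $\{d_1,d_2\}+\omega_0\Z$ has one of length at least $\omega_0/2$. In particular $0$ is in the set.

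For density we may start from $t_0\in C_c^\infty$. The Fourier transform in $n$ decomposes $K_z$ into the operators
\begin{equation*}
-i\omega_0\partial_s+\bar d+W(\alpha,s)\quad\text{on }L^2(\RR/2\pi\Z;\CC^2),\qquad \alpha\in\RR/2\pi\Z .
\end{equation*}
Here $\bar d=(d_1+d_2)/2$, and $W$ is Hermitian and traceless, with upper right entry $\sum_lT_le^{i(l_1\alpha+l_2s)}$. These operators depend continuously on $\alpha$, so $\spec K_z$ is the union of their spectra. Let $U(s)\in SU(2)$ solve $i\omega_0\partial_sU=WU$ with $U(0)=I$. Then $\bar d$ is an eigenvalue exactly when $U(2\pi)=I$, and $\bar d+\omega_0/2$ is an eigenvalue exactly when $U(2\pi)=-I$. Hence $\spec K_z=\RR$ forces
\begin{equation}\label{e:bad}
U(2\pi)=I\text{ at some }\alpha,\qquad U(2\pi)=-I\text{ at some }\alpha'\ne\alpha .
\end{equation}

Let $\mathcal F(s)$ be a Fej\'er kernel centered at $s=\pi$. We perturb the upper right entry of $W$ by $(\zeta_0+\zeta_1e^{i\alpha})\mathcal F(s)$, with $\zeta_0,\zeta_1\in\CC$. This is achieved, for all $E$ at once, by adding to $t_0$ finitely many scalar bump functions with disjoint supports, each constant on an integer translate of the given disc. The matrix $U(2\pi)$ at $\alpha$ depends on the perturbation only through $\zeta=\zeta_0+\zeta_1e^{i\alpha}$. Its differential at $\zeta=0$, multiplied on the left by $U(2\pi)^{-1}$, is
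\begin{equation*}
\zeta\longmapsto\frac1{i\omega_0}\int_0^{2\pi}\mathcal F(s)\,U(s)^{-1}\begin{pmatrix}0&\zeta\\\bar\zeta&0\end{pmatrix}U(s)\,ds .
\end{equation*}
If $\mathcal F$ has high enough order, this real linear map is injective for all $(E,\alpha)$. By compactness the differential has rank two for all small $\zeta$ as well.

For $\alpha\ne\alpha'$, the map $(\zeta_0,\zeta_1)\mapsto(\zeta_0+\zeta_1e^{i\alpha},\zeta_0+\zeta_1e^{i\alpha'})$ is invertible. So the equations \eqref{e:bad} have rank at least four in the seven real variables $(E,\alpha,\alpha',\zeta_0,\zeta_1)$. Their solution set lies in countably many $C^1$ manifolds of dimension three, and its projection to $\CC^2$ has measure zero. Almost every small perturbation therefore belongs to our set.
\end{proof}

\emph{Step 1: crossing points and the set $\mathcal T$.} Since $M$ is invertible, there is $\rho_1>0$ such that, for small $\theta$ and $r\ge\rho/\theta$, all sites outside $\Omega_r^*$ satisfy $|k(x)-q|\ge7\rho_1$. Fix $\epsilon\in J$ and $q_0\in\RR^2$. We treat $E$ near $\epsilon$ and $|q-q_0|\le\rho_1$.

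By Sard's theorem there is $\rho_2\in(3\rho_1,4\rho_1)$ such that the circle $|k-q_0|=\rho_2$ meets $\Sigma_\epsilon$ only at curved points, and transversally. There are finitely many intersection points $p_i$, possibly none. Let $\Phi_0(k)=|k-q_0|-\rho_2$. Choose small disjoint discs around the $p_i$ on which $(\Phi_0,\E)$ is bi-Lipschitz. Choose smooth cut-offs $\chi_i$, with values in $[0,1]$, equal to one on the $i$th disc and zero on the others. Given points $y_i\in\Sigma_E$ near $p_i$, set
\begin{equation*}
\Phi=\Phi_0-\sum_i\Phi_0(y_i)\chi_i .
\end{equation*}
There are $c_1,\delta_1>0$ such that, if $|E-\epsilon|\le\delta_1$ and $|y_i-p_i|\le\delta_1$, then $|\Phi-\Phi_0|\le\rho_1$ and
\begin{equation}\label{e:geom}
|\Phi(k)|+\dist(E,\spec h(k))\ge c_1\min\bigl\{1,\min_i|k-y_i|\bigr\}\qquad\text{for all }k .
\end{equation}
Indeed, on the $i$th disc the left side equals $|\Phi_0(k)-\Phi_0(y_i)|+|\E(k)-\E(y_i)|$. Outside the discs it is bounded below by compactness.

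Since $p_i$ is curved, the value of $\E$ and the direction of $M^T\nabla\E$ are local coordinates near $p_i$. So there are a compact neighborhood $J'$ of $\epsilon$ and paths $z_i(E)\in\Sigma_E$, $E\in J'$, which satisfy the hypotheses of Lemma \ref{lem:stark} and stay within $\delta_1/2$ of $p_i$. Finitely many such choices cover all $E\in J$ and all $q$ in the cells, and none of them depends on $t_0$. We define $\mathcal T$ as the intersection of the finitely many sets given by Lemma \ref{lem:stark}. From now on $t_0\in\mathcal T$. All estimates are uniform in $E$ and $q$.

\emph{Step 2: placing the crossings in gaps.} Let $z=z_i(E)$. Choose $n_*\in\Z^2$ so that $k_*=q+(B_2-B_1)n_*$ is within $C\theta$ of $z$. For sites $x=(j,n_*+n)$ with $|k(x)-z|\le C\sqrt\theta$,
\begin{equation}\label{e:kexp}
k(x)=k_*+\theta(Mn-L_jz)+O(\theta^{3/2}).
\end{equation}
For $y\in\Sigma_E$ near $z$, let $\lambda(y)=\theta^{-1}\nabla\E(z)\cdot(y-k_*)$. Nonzero curvature gives $|\lambda(y)-\lambda(z)|\ge c|y-z|^2/\theta$. So $\lambda(y)$ sweeps out a full period $\omega_0$ on an arc of length $C\sqrt\theta$. By Lemma \ref{lem:stark} we can choose $y_i\in\Sigma_E$ with
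\begin{equation}\label{e:gap}
|y_i-z|\le C\sqrt\theta,\qquad\dist(\lambda(y_i),\spec K_z)\ge\Delta,
\end{equation}
where $\Delta>0$ is independent of $\theta$. These points define $\Phi$.

Let $0<\varsigma<1$. Let $W_i$ and $W_i'$ be the sets of sites with $|k(x)-y_i|\le\varsigma\sqrt\theta$ and $|k(x)-y_i|\le2\varsigma\sqrt\theta$, respectively. For $x\in W_i'$, we have $\nabla\E=\nabla\E(z)+O(\sqrt\theta)$ between $y_i$ and $k(x)$. Hence \eqref{e:kexp} gives
\begin{equation}\label{e:diag}
\theta^{-1}\bigl(\E(k(x))-E\bigr)=\omega\cdot n+d_j-\lambda(y_i)+O(\varsigma+\sqrt\theta).
\end{equation}
Define an isometry $U_i$ on scalar functions on $W_i'$ by $(U_i\varphi)(x)=\varphi(x)u(k(x))$. For $x=(1,n_*+n)$ and $x'=(2,n_*+n')$ in $W_i'$,
\begin{equation*}
\theta^{-1}(U_i^*VU_i)_{xx'}=u(k(x))^*\,t_\theta\bigl(B_1(k(x)+n-n')\bigr)\,u(k(x')).
\end{equation*}
For fixed $n-n'$ this tends uniformly to $T_{n-n'}$, and it is bounded by $Ce^{-a|n-n'|/2}$. By Schur's test,
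\begin{equation}\label{e:off}
\theta^{-1}U_i^*VU_i=1_{W_i'}\begin{pmatrix}0&T\\T^*&0\end{pmatrix}1_{W_i'}+o(1).
\end{equation}
Here and below, $o(1)$ refers to norms as $\theta\to0$ with $\varsigma$ fixed.

\emph{Step 3: the barrier.} Let $Y=\{x:|\Phi(k(x))|\le\frac12c_1\varsigma\sqrt\theta\}$. We claim that, for a suitable $\varsigma$, some $\Delta_1>0$ and all small $\theta$,
\begin{equation}\label{e:barrier}
\|(H-E)\psi\|\ge5\Delta_1\theta\|\psi\|\qquad\text{for all $\psi$ supported in $Y$.}
\end{equation}
It suffices to consider $\|\psi\|=1$ and $\|(H-E)\psi\|\le\theta$. Then $\|(D-E)\psi\|\le C\theta$. On $Y\setminus\bigcup_iW_i$, \eqref{e:geom} gives $|D-E|\ge\frac12c_1\varsigma\sqrt\theta$. On $W_i$, all bands other than $\E$ are at distance at least $c$ from $E$. With $\varphi_i=U_i^*\psi$, we conclude that
\begin{equation}\label{e:conc}
\psi=\sum_iU_i1_{W_i}\varphi_i+o(1).
\end{equation}
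In particular some $i$ has $\|\varphi_i\|\ge c_2$, where $c_2>0$ depends only on the number of crossing points.

Distinct sets $W_i'$ are at distance at least $c/\theta$. So \eqref{e:conc} and $\|V\|\le C\theta$ give $U_i^*V\psi=U_i^*VU_i\varphi_i+o(\theta)$. Also $U_i^*(D-E)\psi=(\E(k)-E)\varphi_i$. By \eqref{e:diag} and \eqref{e:off},
\begin{equation*}
\theta^{-1}U_i^*(H-E)\psi=1_{W_i'}\bigl(K_z-\lambda(y_i)\bigr)\varphi_i+O(\varsigma)+o(1).
\end{equation*}
The factor $1_{W_i'}$ can be removed at a cost $o(1)$. This is because $\varphi_i=1_{W_i}\varphi_i+o(1)$, the $T_l$ decay exponentially, and $W_i$ is at distance at least $c\varsigma/\sqrt\theta$ from the complement of $W_i'$. Now \eqref{e:gap} gives
\begin{equation*}
\|(H-E)\psi\|\ge\theta\bigl(c_2\Delta-C\varsigma-o(1)\bigr).
\end{equation*}
Fixing $\varsigma$ small proves \eqref{e:barrier}.

\emph{Step 4: decoupling.} By \eqref{e:lip}, the function $\sigma(x)=\Phi(k(x))/(C_2\theta)$ is 1-Lipschitz for $d$ if $C_2$ is large. We have $Y=\{|\sigma|\le\ell\}$ with $\ell=c/\sqrt\theta$. Let $\wt H=D+1_{\Omega_r^*}V1_{\Omega_r^*}$. Since $|\Phi-\Phi_0|\le\rho_1$, we have $\sigma(o_j)<0$, and sites with $\sigma\le\ell$ satisfy $|k(x)-q|\le\frac{13}2\rho_1$. These sites are at distance at least $c/\theta$ from the complement of $\Omega_r^*$, so
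\begin{equation}\label{e:HH}
\|(H-\wt H)1_{\{\sigma\le\ell\}}\|\le Ce^{-c/\theta}.
\end{equation}
Thus \eqref{e:barrier} holds for both $H$ and $\wt H$ with the constant $4\Delta_1\theta$.

Let $J_E=[E-\Delta_1\theta,E+\Delta_1\theta]$, $P=1_{J_E}(H)$ and $\wt P=1_{J_E}(\wt H)$. Let $f=(\ell-|\sigma|)_+$, so that $\Theta=e^{\gamma f}-1$ is supported in $Y$. Schur's test gives $\|[V,\Theta]e^{-\gamma f}\|\le C\gamma\theta$, and we fix $\gamma\in(0,a/2)$ so that this is at most $\Delta_1\theta$. From $(H-E)\Theta P=\Theta P(H-E)+[V,\Theta]P$ we obtain
\begin{equation*}
4\Delta_1\theta\|\Theta P\|\le\Delta_1\theta\|\Theta P\|+\Delta_1\theta\bigl(\|\Theta P\|+1\bigr).
\end{equation*}
Hence $\|e^{\gamma f}P\|\le2$.

Let $\chi$ be the projection onto $\{\sigma<0\}$. It has rank at most $C\theta^{-2}$. If $[V,\chi]_{xy}\ne0$, then $\sigma$ changes sign between $x$ and $y$, so $f(y)\ge\ell-d(x,y)$. Schur's test gives $\|[H,\chi]P\|\le Ce^{-\gamma\ell}$. The same argument bounds $[\wt H,\chi]\wt P$. Put
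\begin{equation*}
Z=H\chi-\chi\wt H=[H,\chi]+\chi(H-\wt H)=(H-\wt H)\chi+[\wt H,\chi].
\end{equation*}
Its rank is at most $C\theta^{-2}$, so these bounds and \eqref{e:HH} give
\begin{equation*}
\|PZ\|_{\rm HS}+\|Z\wt P\|_{\rm HS}\le C\theta^{-1}e^{-c/\sqrt\theta}.
\end{equation*}

Suppose $g$ vanishes outside $J_E$. Then
\begin{equation*}
|g(s)-g(s')|\le\Lip(g)\,|s-s'|\,\bigl(1_{J_E}(s)+1_{J_E}(s')\bigr).
\end{equation*}
Left multiplication by $H$ and right multiplication by $\wt H$ are commuting self-adjoint operators on the Hilbert--Schmidt class. Their joint spectral theorem, applied to the vector $\chi$, gives
\begin{equation*}
\|g(H)\chi-\chi g(\wt H)\|_{\rm HS}\le\Lip(g)\bigl(\|PZ\|_{\rm HS}+\|Z\wt P\|_{\rm HS}\bigr).
\end{equation*}
Since $\chi=1$ at $o_j$, the $(o_j,o_j)$ block on the left is $[g(H)-g(H_{\Omega_r^*})]_{o_jo_j}$.

Finally, a partition of unity splits any $g$ vanishing outside $J$ into $O(1/\theta)$ pieces of this kind, each with Lipschitz constant at most $C\Lip(g)/\theta$. The powers of $\theta$ are absorbed by decreasing $c$. This proves the pointwise bound, and integration in $q$ completes the proof. \qed

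\subsection{Proof of Proposition \ref{prop:sharp}}
Take $B_1=I$ and $B_2=(1+s)I$, with $s\ll1/m$ irrational, and two orbitals $\mathsf A,\mathsf B$ per sheet. Let $\Delta=\eta/\beta$. Let $\mathcal Q$ be the disc of radius $\varsigma\ll s$ around $-\ev_1/2$. For $q\in\mathcal Q$, consider the sites $x_0,\dots,x_{m+1}$, where $x_{2i}=(1,i\ev_1)$ and $x_{2i+1}=(2,i\ev_1)$. Consecutive sites are at distance $\frac12+O(ms)$.

As $q$ ranges over $\mathcal Q$, the argument of $t$ on the bond $x_ix_{i+1}$ ranges over a disc, and these discs are disjoint. On the $i$th disc, define $t$ so that it couples orbital $\mathsf B_i$ of $x_i$ to orbital $\mathsf A_{i+1}$ of $x_{i+1}$ with amplitude $\eta$. Let $t=0$ elsewhere. Within each sheet, the sets $\{k(x_i):q\in\mathcal Q\}$ are disjoint modulo $\Z^2$. Define the monolayer Hamiltonians by
\begin{equation*}
D_{x_0}=\begin{pmatrix}\Delta&0\\0&0\end{pmatrix},\qquad D_{x_{m+1}}=\Delta I,\qquad
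h_j=\begin{pmatrix}0&\Delta\\\Delta&0\end{pmatrix}\text{ at all other momenta.}
\end{equation*}
By covariance, every $H(q)$ is a direct sum of disjoint copies of this chain and of isolated sites with spectrum $\pm\Delta$. Each orbital has at most one interlayer bond, so the interlayer strength is $\eta$.

Here $O=\mathcal Q+\Z^2$, and $\dist(k(x_i),O)/\vartheta=i/2+O(ms+\varsigma/s)$. So $x_0,\dots,x_m$ are retained and form part of one cluster, while $x_{m+1}$ is discarded. The vector with entries $(-\beta)^i$ on $\mathsf B_i$, $0\le i\le m$, is in the kernel of the truncated chain. Hence $\D_r(\{0\})>0$.

In the full chain, $\mathsf A_0$ and $\mathsf B_{m+1}$ decouple with energy $\Delta$. On the orbitals $(\mathsf A_1,\dots,\mathsf A_{m+1})$ and $(\mathsf B_0,\dots,\mathsf B_m)$, the Hamiltonian and its inverse are
\begin{equation*}
\begin{pmatrix}\Delta P&R\\R^*&0\end{pmatrix},\qquad
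\begin{pmatrix}0&(R^*)^{-1}\\R^{-1}&-\Delta R^{-1}P(R^*)^{-1}\end{pmatrix}.
\end{equation*}
Here $P$ projects onto $\mathsf A_{m+1}$, and $R$ is $\eta I$ plus $\Delta$ times the nilpotent shift. Since $\|R^{-1}\|\le s_m/\eta$, the inverse has norm at most $(s_m+s_m^2/\beta)/\eta$. So no $H(q)$ has spectrum in $(-\delta_*,\delta_*)$. \qed

\subsection{Proof of Proposition \ref{prop:flat}}
We have $\sum_nt(\xi+B_jn)=\theta$ for $j=1,2$. Thus $P=H/\theta$ is the transition matrix of a symmetric random walk on $\Omega^*$, with bounded mean step length. After $n$ steps, the walk lies with probability at least $\frac12$ among the $Cn^2$ sites nearest to its starting point. The Cauchy--Schwarz inequality gives
\begin{equation*}
[P^{2n}]_{xx}=\sum_y\bigl([P^n]_{xy}\bigr)^2\ge cn^{-2}.
\end{equation*}
Each site of $\Omega_r^*$ is joined to the complement by a path of at most $Cr$ steps, each of probability at least $c$. For $\psi$ supported in $\Omega_r^*$, this gives
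\begin{equation*}
|\psi(x)|^2\le Cr\sum_{y,y'}P_{yy'}|\psi(y)-\psi(y')|^2=2Cr\,\langle\psi,(1-P)\psi\rangle .
\end{equation*}
Sum over the $Cr^2$ sites of $\Omega_r^*$. As the walk is bipartite, the spectrum of $P_{\Omega_r^*}$ is symmetric, and we get $\|P_{\Omega_r^*}\|\le1-cr^{-3}$.

Take $n=\lceil r^4\rceil$ and $g(E)=\frac\theta{2n}(E/\theta)^{2n}$ on $[-\theta,\theta]$. Extend $g$ to a 1-Lipschitz function supported in $[-2\theta,2\theta]$. Then for large $r$,
\begin{equation*}
\D(g)-\D_r^\circ(g)\ge\frac\theta{2n}\bigl(cn^{-2}-e^{-cr}\bigr)\ge c'\theta r^{-12}.
\end{equation*}
This completes the proof. \qed

\end{document}
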